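\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\hth}{\hat\theta}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diam}{diam}

\title[The complete Lyapunov spectrum of an RCGDMS]{The complete Lyapunov spectrum of a random conformal graph directed Markov system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C45, 37D35, 37H12, 28A80}
\thanks{{\it Keywords}: Lyapunov spectrum, random dynamical systems, Bowen's formula, countable Markov shift}

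\begin{document}
\begin{abstract}
In this paper, we determine the Lyapunov spectrum of a finitely primitive random conformal graph directed Markov system. We remove the normality, cofinite regularity and boundary separation assumptions from a theorem of Arima (2025), and we include the endpoints of the spectrum, the infinite exponent and the points whose exponent does not exist. The only case left out is that in which every point has infinite exponent, and we show that the dimension is then not determined by the derivatives of the maps. We also prove that the spectrum is always $C^1$ and need not be $C^2$.
\end{abstract}

\maketitle

\section{Introduction}
Let $T$ be a conformal expanding map. Its Lyapunov exponent
\[
\chi(x)=\lim_{n\to\infty}\frac1n\log|(T^n)'(x)|
\]
measures how fast the orbits near $x$ separate. An ergodic measure sees only one value of $\chi$, but usually a whole interval of values occurs. The Lyapunov spectrum records the Hausdorff dimension of the set on which each value is taken. For maps with finitely many branches, Weiss \cite{W} described this spectrum by the thermodynamic formalism and proved that it is real-analytic. For infinitely many branches we refer to \cite{PW,KS} for the Gauss map, to \cite{JK} for iterated function systems without regularity assumptions, and to \cite{FJLR} for general Birkhoff averages. Arima \cite{A1} computed the spectrum of the random conformal graph directed Markov systems (RCGDMSs) of Roy and Urba\'nski \cite{RU} under three additional assumptions. In this paper, we remove all three, complete the spectrum and find its optimal regularity.

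\subsection{The statement of the main theorems}
Let $\Phi=(\theta:\Omega\to\Omega,\{\om\mapsto\phi_{e,\om}\}_{e\in E})$ be an RCGDMS in $\RR^d$ with a finite or countably infinite set $E$ of edges (see Definition \ref{def}). As in \cite{A1}, the incidence matrix $A$ is always finitely primitive. We denote by $\pi_\om:E_A^\infty\to J_\om$ the coding map of the random limit set. For an admissible word $w$ we put
\[
a_\om(w):=-\log\|\phi_{w,\om}'\|_\infty .
\]
For $\tau\in E_A^\infty$ let $\underline\chi_\om(\tau)$ and $\overline\chi_\om(\tau)$ be the lower and upper limits of $a_\om(\tau|_n)/n$. For $0\le\alpha\le\beta\le\infty$ we define
\[
L_\om(\alpha,\beta):=\pi_\om\{\tau:\underline\chi_\om(\tau)=\alpha,\ \overline\chi_\om(\tau)=\beta\},
\]
and we set $L_\om(\beta):=L_\om(\beta,\beta)$ and $L_\om':=\bigcup_{\alpha<\beta}L_\om(\alpha,\beta)$. When $\pi_\om$ is injective, the sets $L_\om(\beta)$ are the level sets of \cite{A1}. In general, let $U_\om$ be the set of $x\in J_\om$ which, for every $n$, lie in $\phi_{w,\om}(X_{t(w)})$ for only one $w\in E_A^n$. On $U_\om$ the expanding maps $T_\om^n=\phi_{w,\om}^{-1}$ and their Lyapunov exponents are defined without ambiguity.

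Let $\underline a_n(\om)$ and $\overline a_n(\om)$ be the infimum and the supremum of $a_\om$ on $E_A^n$. By Kingman's theorem,
\[
\beta_-:=\lim_{n\to\infty}\underline a_n(\om)/n\in(0,\infty]
\]
exists and is constant almost surely. If $\beta_-=\infty$, then almost surely every point has infinite exponent, so $L_\om(\infty)=J_\om$ and all other level sets are empty. If $\beta_-<\infty$, we show in Section \ref{sec pressure} that
\[
p(s):=\liminf_{n\to\infty}\frac1n\log\sum_{w\in E_A^n}\|\phi_{w,\om}'\|_\infty^s
\quad\text{and}\quad
\beta_+:=\liminf_{n\to\infty}\frac{\overline a_n(\om)}n
\]
are also constant almost surely. If $E$ is infinite then $\beta_+=\infty$. We set $s_\infty:=\inf\{s\in\RR:p(s)<\infty\}$ and
\[
l(\beta):=\frac1\beta\inf\{p(s)+\beta s:s\in\RR\}\quad(0<\beta<\infty),\qquad l(\infty):=s_\infty .
\]

\begin{thm}\label{main}
Let $\Phi$ be an RCGDMS with $\beta_-<\infty$. Then there exists $\Omega_{\rm Ly}\subset\Omega$ of full measure such that the following hold for all $\om\in\Omega_{\rm Ly}$.
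\begin{itemize}
\item[(1)] We have $L_\om(\alpha,\beta)\ne\emptyset$ if and only if $\beta_-\le\alpha\le\beta\le\beta_+$, and in this case
\[
\dim_H L_\om(\alpha,\beta)=\dim_H(L_\om(\alpha,\beta)\cap U_\om)=\min\{l(\alpha),l(\beta)\}.
\]
In particular, $\dim_H L_\om(\beta)=l(\beta)$ for all $\beta\in[\beta_-,\beta_+]$.
\item[(2)] For all finite $\beta\in[\beta_-,\beta_+]$ the packing dimension of $L_\om(\beta)$ is $l(\beta)$.
\item[(3)] We have $\dim_H J_\om=\inf\{s\ge0:p(s)\le0\}$. If $\beta_-<\beta_+$ then $\dim_H L_\om'=\dim_H J_\om$.
\end{itemize}
\end{thm}

\begin{thm}\label{regularity}
Let $\Phi$ be an RCGDMS with $\beta_-<\beta_+$. Then $p$ is $C^1$ and strictly convex on $(s_\infty,\infty)$, and $l$ is continuous on $[\beta_-,\beta_+]$ and $C^1$ on $(\beta_-,\beta_+)$. For $s>s_\infty$ we have $l(-p'(s))=s-p(s)/p'(s)$. If $s_\infty$ and $\beta_c:=-\lim_{s\downarrow s_\infty}p'(s)$ are finite, then $l(\beta)=s_\infty+p(s_\infty)/\beta$ for all $\beta\ge\beta_c$.
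\end{thm}

The closest earlier result is \cite[Theorem 1.1]{A1}. It gives $\dim_HL_\om(\beta)=l(\beta)$ for $\beta_-<\beta<\infty$ when $E$ is infinite and $\Phi$ satisfies the following conditions.
\begin{itemize}
\item \emph{Normality}: for each $e\in E$, $|\phi_{e,\om}'|$ has a positive lower bound independent of $\om$.
\item \emph{Cofinite regularity}: $p(s_\infty)=\infty$.
\item \emph{Boundary separation}: the images of finitely many edges stay at a uniformly positive distance from the boundaries $\partial X_v$.
\end{itemize}
For normal systems we have $\beta_-<\infty$, and $p$ agrees with the pressure used there by \cite[Lemma 2.8 and Proposition 2.11]{A1}. Thus Theorem \ref{main} contains that result. It also extends Bowen's formula for normal systems, due to \cite{RU} and \cite[Theorem 3.8]{A1}. If all entries of $A$ are $1$, the condition $\beta_-<\infty$ says only that $\log\sup_e\|\phi_{e,\om}'\|_\infty$ is integrable.

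Both theorems are sharp in the following sense.

\begin{thm}\label{sharp}
\begin{itemize}
\item[(1)] There are two RCGDMSs on $[0,1]$ with $\beta_-=\infty$, consisting of similarities with the same ratio for every $e$ and $\om$, such that almost surely $\dim_HL_\om(\infty)=0$ for the first and $\dim_HL_\om(\infty)=1/2$ for the second.
\item[(2)] There is an RCGDMS satisfying the three conditions above and $\beta_1<\infty$ such that $l$ is not $C^2$ on any open subinterval of $(\beta_1,\infty)$.
\end{itemize}
\end{thm}

Arima \cite{A2} has already shown that Bowen's formula can fail for random iterated function systems with random finite alphabets; see \cite{RGU} for non-autonomous systems. Part (1) shows that, when $\beta_-=\infty$, no other formula in terms of the derivatives can replace it. The mechanism is that of the homogeneous Moran sets of \cite{FWW}. Part (2) contrasts with the real-analyticity known for uniformly expanding random maps \cite{MSU}.

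For random systems with finite alphabets and integrable potentials, multifractal analysis was carried out in \cite{FS,MSU,Y}. In particular, Yuan \cite{Y} obtained on the line, without separation, a formula for divergence points of the same form as Theorem \ref{main}(1). He also found their packing dimension, which we do not treat here.

We use neither transfer operators nor conformal measures. We join words only at those times when the connecting words have bounded derivatives; inducing on the base is also used in \cite{DKS,MSU}. We then count the words with a given exponent by convex duality, in the spirit of \cite{BZ}. This needs only countably many applications of the ergodic theorems, so one null set serves for all exponents. The passage from such counts to Moran sets is well known (see \cite{BS,FS}). Separation is replaced by a volume version of Schief's maximality argument \cite{S}. That quasi-multiplicativity forces differentiability was shown in the deterministic case by Heurteaux \cite{H}.

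\subsection{Plan of the paper}
Section \ref{sec systems} contains the definitions and a criterion for unique coding. In Section \ref{sec pressure}, we construct the pressure and prove the counting estimate. Theorems \ref{main}, \ref{regularity} and \ref{sharp} are proved in Sections \ref{sec multifractal}, \ref{sec regularity} and \ref{sec examples}, respectively.

\section{Random conformal graph directed Markov systems}\label{sec systems}

\subsection{Preliminaries}
Let $V$ be a finite set, let $E$ be a non-empty countable set and let $i,t:E\to V$. Let $A:E\times E\to\{0,1\}$ be such that $A_{e,e'}=1$ only if $t(e)=i(e')$. We write $E_A^n$ and $E_A^\infty$ for the admissible words of length $n$ and the admissible sequences, $\sigma$ for the shift, and $\tau|_n:=\tau_0\cdots\tau_{n-1}$. Finite primitivity means that there are $N\ge1$ and a finite set $\Lambda\subset E_A^N$ such that for all $e,e'\in E$ some $\lambda\in\Lambda$ makes $e\lambda e'$ admissible. Let $\theta$ be an invertible, bimeasurable, ergodic, measure-preserving map of a complete probability space $(\Omega,\mathcal F,\PP)$.

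\begin{definition}[\cite{RU,A1}]\label{def}
An RCGDMS consists of non-empty compact sets $X_v\subset\RR^d$ and injective maps $\phi_{e,\om}:X_{t(e)}\to X_{i(e)}$, with a common Lipschitz constant less than $1$, satisfying the following conditions.
\begin{itemize}
\item[(C1)] Each $X_v$ is connected and is the closure of its interior.
\item[(C2)] Almost surely, the sets $\phi_{e,\om}(\Int X_{t(e)})$, $e\in E$, are pairwise disjoint.
\item[(C3)] There are bounded connected open sets $W_v\supset X_v$ such that $\phi_{e,\om}$ extends to a $C^1$ conformal diffeomorphism of $W_{t(e)}$ onto its image, and $\om\mapsto\phi_{e,\om}(x)$ is measurable for each $x$.
\item[(C4)] Each $x\in X_v$ is the vertex of an open cone in $\Int X_v$ whose angle and height do not depend on $x$.
\item[(C5)] There are $L,\alpha_\Phi>0$ such that, almost surely, for all $e\in E$ and $x,y\in W_{t(e)}$ we have $\big||\phi_{e,\om}'(y)|-|\phi_{e,\om}'(x)|\big|\le L|\phi_{e,\om}'(x)||y-x|^{\alpha_\Phi}$.
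\end{itemize}
\end{definition}

As usual, we take the $X_v$ pairwise disjoint. This can be arranged by translations, which change neither the exponents of sequences nor the dimensions of the level sets. For $w\in E_A^n$ we set $\phi_{w,\om}:=\phi_{w_0,\om}\circ\cdots\circ\phi_{w_{n-1},\theta^{n-1}\om}$, $i(w):=i(w_0)$, $t(w):=t(w_{n-1})$ and $X_{w,\om}:=\phi_{w,\om}(X_{t(w)})$. Then $\pi_\om(\tau)$ is the only point of $\bigcap_nX_{\tau|_n,\om}$, and $J_\om:=\pi_\om(E_A^\infty)$.

We discard an invariant null set and replace $W_v$ by the open $\rho$-neighbourhood of $X_v$ for a small $\rho>0$. By (C5) we then have $|\phi_{e,\om}'|\le\kappa$ on $W_{t(e)}$ for some constant $\kappa<1$, and hence $\phi_{e,\om}(W_{t(e)})\subset W_{i(e)}$. Norms $\|\cdot\|_\infty$ are taken over these sets. The standard distortion estimates (\cite[Section 4.1]{MU}, \cite[Lemmas 3.3--3.6]{A1}) give $K\ge1$ such that, for all $\om$ and $w$,
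\begin{equation}\label{distortion}
\inf_{W_{t(w)}}|\phi_{w,\om}'|\ge K^{-1}e^{-a_\om(w)},\qquad \diam X_{w,\om}\le Ke^{-a_\om(w)},
\end{equation}
and, for $x\in X_{t(w)}$, $y=\phi_{w,\om}(x)$ and $0<r\le\rho$,
\begin{equation}\label{balls}
B(y,K^{-1}e^{-a_\om(w)}r)\subset\phi_{w,\om}(B(x,r))\subset B(y,e^{-a_\om(w)}r).
\end{equation}
By (C4), there is $c_0>0$ with $\Leb(B(x,r)\cap\Int X_v)\ge c_0r^d$ for $x\in X_v$ and $r\le\rho$.

We call $a_\om(w)\ge|w|\log(1/\kappa)$ the \emph{cost} of $w$. When $\om$ is fixed, a \emph{word on $[m,n)$} is a word $w\in E_A^{n-m}$, and its cost is $a_{\theta^m\om}(w)$. With $C:=\log K$, the chain rule gives
\begin{equation}\label{additive}
0\le a_\om(uw)-a_\om(u)-a_{\theta^{|u|}\om}(w)\le C .
\end{equation}
We put $Z_n^\om(s):=\sum_{w\in E_A^n}e^{-sa_\om(w)}$. The sets $\phi_{w,\om}(\Int X_{t(w)})$, $w\in E_A^n$, are disjoint and have volume at least $c_0\rho^dK^{-d}e^{-da_\om(w)}$. Hence there is a constant $K'$ such that
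\begin{equation}\label{volume}
Z_n^\om(d)\le K',\qquad\#\{w\in E_A^n:a_\om(w)\le x\}\le K'e^{dx}.
\end{equation}

We use Kingman's theorem \cite{K} in the following form. Let $S$ be an ergodic map of a probability space. Let $F_k$ be measurable functions with values in $(-\infty,\infty]$ such that $F_{j+k}\ge F_j+F_k\circ S^j$ and the negative part of $F_1$ is integrable. Then $F_k/k$ converges almost surely to $\lim_k\frac1k\int F_k=\sup_k\frac1k\int F_k$, and also in $L^1$ if this number is finite. By \eqref{additive}, this applies to $\underline a_n$ and defines $\beta_-$.

\subsection{Uniquely coded points}
Fix $e_*\in E$ and let $v_*:=i(e_*)$. A word $w$ is a \emph{loop} if $w_0=e_*$ and $we_*$ is admissible. Loops can be concatenated freely. We denote by $\Lp_n$ the set of loops of length $n$.

\begin{lemma}\label{unique}
There exist a loop $w_*$ and a set $G_*\subset\Omega$ of positive measure such that the following holds for a.e.\ $\om$. Let $\tau\in E_A^\infty$. Suppose that for infinitely many $m$ the word $\tau|_m$ is a loop, $\theta^m\om\in G_*$, and $\sigma^m\tau$ begins with $w_*$. Then $\pi_\om(\tau)\in U_\om$.
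\end{lemma}
\begin{proof}
For a loop $w$ we set
\[
S_\om(w):=\{z\in W_{v_*}:\phi_{w,\om}(z)\in X_{v_*}\},\qquad
\mu:=\sup_w\operatorname*{ess\,sup}_{\om}\Leb S_\om(w)<\infty .
\]
Let $\delta:=c_0K^{-2d}\rho^d$. Choose $w_*$ so that $G_*:=\{\om:\Leb S_\om(w_*)>\mu-\delta\}$ has positive measure. For a.e.\ $\om$ we have $\Leb S_\om(w)\le\mu$ for all loops $w$. Fix such an $\om$.

Suppose that $y:=\pi_\om(\tau)$ lies in $X_{u,\om}$ for a word $u$ which is not a prefix of $\tau$. Then $i(u)=v_*$. Take $m\ge|u|$ as in the statement, so large that the loop $w:=\tau|_mw_*$ satisfies $a_\om(w)\ge a_\om(u)$. Put
\[
r:=K^{-1}e^{-a_\om(w)}\rho,\qquad O:=B(y,r)\cap\phi_{u,\om}(\Int X_{t(u)})\subset X_{v_*}.
\]
The right inclusion in \eqref{balls} for $u$, the cone estimate and \eqref{distortion} give $\Leb O\ge c_0K^{-d}r^d$. The left inclusion for $w$ gives $O\subset\phi_{w,\om}(W_{v_*})$. Thus $\phi_{w,\om}^{-1}(O)$ is a subset of $S_\om(w)$ of volume at least $\delta$.

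On the other hand, $\phi_{w,\om}$ maps $S_{\theta^m\om}(w_*)$ into $X_{\tau|_m,\om}\subset X_{v_*}$. By (C1) and (C2), $X_{\tau|_m,\om}$ does not meet $O$. Therefore $\Leb S_\om(w)\ge\Leb S_{\theta^m\om}(w_*)+\delta>\mu$, which is a contradiction.
\end{proof}

\section{The relative topological pressure}\label{sec pressure}
In Sections \ref{sec pressure}--\ref{sec regularity} we assume that $\beta_-<\infty$.

\subsection{Good times}
Let $N_*:=|w_*|+1+N$. For each admissible word $u$ we fix $\lambda,\lambda'\in\Lambda$ such that
\[
\bar u:=w_*e_*\lambda u\lambda'
\]
is a loop. The map $u\mapsto\bar u$ is injective. For large $M$ there is a set $G\subset G_*$ of positive measure such that, for $\om\in G$ and $\lambda\in\Lambda$, we have $a_{\theta^{-N}\om}(\lambda)\le M$, and $a_\om(w_*e_*\lambda)\le M$ whenever this word is admissible. By \eqref{additive},
\begin{equation}\label{closing}
0\le a_\om(\bar u)-a_{\theta^{N_*}\om}(u)\le2M+2C\quad\text{if }\om\in G\text{ and }\theta^{|\bar u|}\om\in G .
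\end{equation}

We may assume that the first return time $R$ to $G$ exceeds $N_*+N$. Indeed, we can replace the base by its product with the Bernoulli shift on $\{0,1\}^{\mathbb Z}$, which is again ergodic, and replace $G$ by $G\times[10\cdots0]$. The maps depend only on the first coordinate, so by Fubini's theorem our conclusions pass back to the original base.

Let $\hth$ be the first return map to $G$, which is ergodic, and let $R_k$ be the $k$-th return time. For a.e.\ $\om\in\Omega$ we list the times $n$ with $\theta^n\om\in G$ as $\cdots<n_{-1}<0\le n_0<n_1<\cdots$. Then $n_k/k\to1/\PP(G)$. We put $n_k':=n_k-N$.

\begin{lemma}\label{filler}
There is a measurable choice of loops $f(\om)\in\Lp_{R(\om)}$, $\om\in G$, beginning with $w_*$, whose cost $b(\om):=a_\om(f(\om))$ is integrable on $G$. In particular, $b(\theta^{n_k}\om)=o(k)$ for a.e.\ $\om$.
\end{lemma}
\begin{proof}
Let $u$ be the first word, in a fixed enumeration, which has minimal cost among the words on $[N_*,R(\om)-N)$. It exists by \eqref{volume}. Put $f(\om):=\bar u$ and $b_0(\om):=\underline a_{R(\om)}(\om)$. By \eqref{additive} and \eqref{closing} we have $b\le b_0+2M+2C$. Moreover,
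\[
\frac1k\sum_{j<k}b_0(\hth^j\om)\le\frac{\underline a_{R_k(\om)}(\om)}k\longrightarrow\frac{\beta_-}{\PP(G)}<\infty .
\]
Since $b_0\ge0$, Birkhoff's theorem shows that $b_0$ is integrable.
\end{proof}

We call the loops $f(\om)$ \emph{fillers}.

\subsection{Existence and basic properties of the pressure}
For $\om\in G$ we set
\[
Y_k^\om(s):=\sum_{w\in\Lp_{R_k(\om)}}e^{-sa_\om(w)}.
\]

\begin{prop}\label{pressure}
There is a non-increasing, convex, lower semicontinuous function $p:\RR\to(-\infty,\infty]$ such that for each $s\in\RR$ we have
\begin{equation}\label{p integral}
p(s)=\lim_{k\to\infty}\frac1k\int_G\log Y_k^\om(s)\,d\PP=\sup_k\frac1k\int_G\big(\log Y_k^\om(s)-C|s|\big)\,d\PP
\end{equation}
and, for a.e.\ $\om$,
\begin{equation}\label{p limit}
p(s)=\liminf_{n\to\infty}\frac1n\log Z_n^\om(s)=\lim_{k\to\infty}\frac1{n_k'}\log Z_{n_k'}^\om(s).
\end{equation}
\end{prop}
\begin{proof}
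By \eqref{additive}, the sequence $\log Y_k^\om(s)-C|s|$ is superadditive over $\hth$. Its first term is at least $-|s|(b+C)$. Hence Kingman's theorem defines $p(s)$ by \eqref{p integral} and shows that, for a.e.\ $\om$ and every $j$,
\[
\lim_{k\to\infty}\frac1{n_k}\log Y_{k-j}^{\theta^{n_j}\om}(s)=p(s).
\]

Fix a word $v$ on $[n_{-2}+N_*,-N)$. For each word $u$ on $[0,n_k')$ choose $\lambda\in\Lambda$ with $v\lambda u$ admissible. Then $\overline{v\lambda u}$ is a loop on $[n_{-2},n_k)$. Its cost differs from $a_\om(u)$ by an amount bounded independently of $u$ and $k$. Thus $\limsup_k\frac1{n_k'}\log Z_{n_k'}^\om(s)\le p(s)$.

Conversely, let $n_k\le n<n_{k+1}$ with $k\ge2$. Concatenate a fixed loop on $[0,n_1)$, an arbitrary loop on $[n_1,n_k)$, and the first $n-n_k$ letters of $f(\theta^{n_k}\om)$. By Lemma \ref{filler}, this gives
\[
Z_n^\om(s)\ge e^{-o(n)}Y_{k-1}^{\theta^{n_1}\om}(s).
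\]
Since $n_{k+1}/n_k\to1$, we obtain \eqref{p limit}.

The last limit in \eqref{p limit} shows that $p$ is convex and non-increasing. Each function $s\mapsto\int_G\log Y_k^\om(s)\,d\PP$ is non-increasing and, by monotone convergence, right-continuous. It is therefore lower semicontinuous, and so is the supremum in \eqref{p integral}.
\end{proof}

For $\beta\in\RR$ we put $H(\beta):=\inf\{p(s)+\beta s:s\in\RR\}$, so that $l(\beta)=H(\beta)/\beta$ for $\beta>0$. Since $p$ is non-increasing, the infimum may be taken over rational $s$.

\begin{lemma}\label{basic}
The following hold.
\begin{itemize}
\item[(P1)] We have $p(d)\le0$ and $p(s+t)\le p(s)-t\beta_-$ for $t\ge0$. Also, $p(s)\ge-s\beta_-$ for $s\ge0$.
\item[(P2)] The number $\beta_+$ is almost surely equal to $\lim_{s\to-\infty}p(s)/|s|$, and $p(s)\ge-s\beta_+$ for $s<0$.
\item[(P3)] The function $H$ is concave. It is finite and non-negative on $[\beta_-,\beta_+]\cap\RR$, and is $-\infty$ elsewhere. Moreover, $p(s)=\sup_\beta\{H(\beta)-s\beta\}$.
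\item[(P4)] The function $l$ is continuous on $[\beta_-,\beta_+]$.
\item[(P5)] If $p(s)<\infty$ then almost surely $Z_n^\om(s)<\infty$ for all $n$.
\end{itemize}
\end{lemma}
\begin{proof}
(P1) follows from \eqref{volume} and the inequalities $Z_n^\om(s+t)\le e^{-t\underline a_n}Z_n^\om(s)$ and $Z_n^\om(s)\ge e^{-s\underline a_n}$.

If $E$ is infinite, then $\overline a_n=\infty$ by \eqref{volume}, and $p(s)=\infty$ for $s\le0$. If $E$ is finite, then $e^{|s|\overline a_n}\le Z_n^\om(s)\le(\#E)^ne^{|s|\overline a_n}$ for $s<0$. This proves (P2).

The range of $H$ in (P3) follows from (P1) and (P2). The last assertion of (P3) is the Fenchel--Moreau theorem \cite[Theorem 12.2]{R}: a proper lower semicontinuous convex function equals its biconjugate.

An upper semicontinuous concave function is continuous on a closed interval on which it is finite. If $\beta_+=\infty$, then $s_\infty\ge0$ by (P2). By (P1), for $\beta\ge\beta_-$ and $s>s_\infty$ we then have
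\[
s_\infty(\beta-\beta_-)\le H(\beta)\le p(s)+s\beta .
\]
Thus $l(\beta)\to s_\infty$ as $\beta\to\infty$, and (P4) follows.

Finally, if $p(s)<\infty$ then $Z_{n_k'}^\om(s)<\infty$ for large $k$. Every word of length $n$ extends to a word of length $n_k'$ by one of finitely many suffixes. This proves (P5).
\end{proof}

\subsection{Counting loops with a prescribed exponent}

\begin{prop}\label{counting}
For a.e.\ $\om$ the following holds. For every finite $\gamma\in[\beta_-,\beta_+]$ and every $\ep>0$ there is $k_0$ such that, whenever $k\ge k_0$ and $k'\ge(1+\ep)k$, there is a non-empty finite set $\mathcal W$ of loops on $[n_k,n_{k'})$, all beginning with $w_*$, with
\[
\log\#\mathcal W\ge(H(\gamma)-\ep)n\quad\text{and}\quad|a_{\theta^{n_k}\om}(w)-\gamma n|\le\ep n\quad(w\in\mathcal W),
\]
where $n:=n_{k'}-n_k$.
\end{prop}
\begin{proof}
Let $\mathcal A_\ep(\om)$ be the set of $(\gamma,h)\in[0,\infty)\times\RR$ with the following property. For every $\delta>0$, all sufficiently large $k$ and all $k'\ge(1+\delta)k$, there is a non-empty set $\mathcal W$ of loops on $[n_k,n_{k'})$ beginning with $w_*$ such that $\log\#\mathcal W\ge(h-\delta)n$ and all costs lie within $(\ep+\delta)n$ of $\gamma n$. It suffices to show that, for a.e.\ $\om$, we have $(\gamma,H(\gamma))\in\mathcal A_\ep(\om)$ for all rational $\ep>0$ and all finite $\gamma\in[\beta_-,\beta_+]$.

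\emph{Step 1: convexity.} By its definition, $\mathcal A_\ep(\om)$ is closed and is stable under decreasing $h$. By \eqref{volume}, its points satisfy $h\le d(\gamma+\ep)$. It also contains the midpoint of any two of its points. To see this, split $[n_k,n_{k'})$ at $n_{k''}$, where $k''=\lfloor(k+k')/2\rfloor$. The ratios $k''/k$ and $k'/k''$ are bounded away from $1$, and both parts have length $(1/2+o(1))n$, uniformly in $k'$. Use one of the two points on each part and concatenate the loops, which changes the total cost by at most $C$. Hence $\mathcal A_\ep(\om)$ is convex.

\emph{Step 2: the support function.} Fix rational numbers $\ep>0$, $s<s'$ and $y<p(s')$. We show that for a.e.\ $\om$ there is $(\gamma,h)\in\mathcal A_\ep(\om)$ with $h-s\gamma>y$.

For $q\in\NN$, $\om\in G$ and an integer $j\ge0$ we put
\[
\Lp(\om,j):=\{w\in\Lp_{R_q(\om)}:j\le a_\om(w)<j+1\},\qquad g(\om,j):=\log\#\Lp(\om,j)-sj .
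\]
Summing a geometric series, we obtain
\[
Y_q^\om(s')\le\frac{e^{|s'|}}{1-e^{s-s'}}\exp\Big(\sup_jg(\om,j)\Big).
\]
By \eqref{p integral}, we can therefore fix $q\ge(1+C)/\ep$ with $\int_G\sup_jg(\om,j)\,d\PP>qy$.

Let $j_0(\om)$ be the integer part of the cost of $f(\om)f(\hth\om)\cdots f(\hth^{q-1}\om)$. It is integrable by Lemma \ref{filler}. For $B\in\NN$ let $j_B(\om)$ be the least maximizer of $g(\om,\cdot)$ on $\{0,\dots,B\}\cup\{j_0(\om)\}$. The functions $g(\om,j_B(\om))$ are at least $-|s|j_0(\om)$ and increase to $\sup_jg(\om,j)$. Hence, for some $B$, the function $j:=j_B$ satisfies
\[
\int_Gg(\om,j(\om))\,d\PP>qy .
\]
The function $j$ is integrable. By \eqref{volume}, so is $\eta(\om):=\log\#\Lp(\om,j(\om))\ge0$.

By Birkhoff's theorem for $\hth^q$, for a.e.\ $\om$ and each residue $r$ modulo $q$ the finite limits
\[
\gamma_r:=\lim_{k\to\infty}\frac1{n_k}\sum_{\substack{0\le m<k\\m\equiv r}}j(\theta^{n_m}\om),\qquad
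h_r:=\lim_{k\to\infty}\frac1{n_k}\sum_{\substack{0\le m<k\\m\equiv r}}\eta(\theta^{n_m}\om)
\]
exist. Since $\hth$ is ergodic, $\sum_r(h_r-s\gamma_r)=\int_Gg(\om,j(\om))\,d\PP$. Thus $h_r-s\gamma_r>y$ for some $r$, which may depend on $\om$.

We claim that $(\gamma_r,h_r)\in\mathcal A_\ep(\om)$. Let $k'\ge(1+\delta)k$. On each block $[n_m,n_{m+q})$ with $m\equiv r$ and $k<m\le k'-q$, we choose an arbitrary element of $\Lp(\theta^{n_m}\om,j(\theta^{n_m}\om))$. On the remaining intervals $[n_m,n_{m+1})$ of $[n_k,n_{k'})$ we put fillers. There are at most $2q$ of these, and $[n_k,n_{k+1})$ is one of them, so the resulting loops begin with $w_*$.

Since $n_{k'}=O(n)$, the fillers cost $o(n)$, and the sums of $j$ and $\eta$ over the blocks are $\gamma_rn+o(n)$ and $h_rn+o(n)$. There are at most $n/q$ blocks. By \eqref{additive}, the cost of each resulting loop is therefore within $(1+C)n/q+o(n)\le\ep n+o(n)$ of $\gamma_rn$. This proves the claim.

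\emph{Step 3: duality.} Fix $\om$ for which Step 2 holds for all rational parameters. Then $\mathcal A_\ep(\om)$ is the region below the graph of a proper upper semicontinuous concave function $F$. Put
\[
\Sigma(s):=\sup\{h-s\gamma:(\gamma,h)\in\mathcal A_\ep(\om)\}.
\]
The function $\Sigma$ is non-increasing. So Step 2 gives $\Sigma(s)\ge p(s')$ for every real $s$ and every rational $s'>s$. Hence $\Sigma(s)+s\gamma\ge H(\gamma)-(s'-s)\gamma$. Letting $s'\downarrow s$ and using the Fenchel--Moreau theorem, we obtain
\[
F(\gamma)=\inf_s\{\Sigma(s)+s\gamma\}\ge H(\gamma).\qedhere
\]
\end{proof}

\section{Multifractal analysis of the Lyapunov exponent}\label{sec multifractal}
Let $\Omega_{\rm Ly}$ be a set of full measure on which $\underline a_n/n\to\beta_-$ and $n_k/k\to1/\PP(G)$, on which \eqref{p limit} holds for all rational $s$, and on which the conclusions of Lemma \ref{unique} and Proposition \ref{counting} hold. Throughout this section we fix $\om\in\Omega_{\rm Ly}$.

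\begin{prop}\label{upper}
For all $\tau\in E_A^\infty$ we have $\beta_-\le\underline\chi_\om(\tau)\le\overline\chi_\om(\tau)\le\beta_+$. For $\gamma\in[\beta_-,\beta_+]$ we have
\[
\dim_H\pi_\om\{\tau:\underline\chi_\om(\tau)=\gamma\text{ or }\overline\chi_\om(\tau)=\gamma\}\le l(\gamma).
\]
If $\gamma$ is finite, then also $\dim_PL_\om(\gamma)\le l(\gamma)$.
\end{prop}
\begin{proof}
The cost $a_\om(\tau|_n)$ increases with $n$, and $n_{k+1}'/n_k'\to1$. So both exponents can be computed along the sequence $(n_k')$. Clearly $\underline\chi_\om\ge\beta_-$. For rational $s<0$ we have $|s|a_\om(\tau|_n)\le\log Z_n^\om(s)$, and hence $\overline\chi_\om\le p(s)/|s|$. By (P2), $\overline\chi_\om\le\beta_+$.

Let $\gamma$ be finite and let $0<\delta<\gamma$. Take a rational $s$ with $p(s)+s\gamma<H(\gamma)+\delta$, and take $\ep\in(0,\delta)$ with $|s|\ep<\delta$. Let $\mathcal C_k$ be the set of words of length $n_k'$ whose cost is within $\ep n_k'$ of $\gamma n_k'$. For large $k$ we have
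\[
\#\mathcal C_k\le Z_{n_k'}^\om(s)e^{(s\gamma+|s|\ep)n_k'}\le e^{(H(\gamma)+2\delta)n_k'},
\]
and $\diam X_{w,\om}\le Ke^{-(\gamma-\delta)n_k'}$ for $w\in\mathcal C_k$.

If one of the two exponents of $\tau$ equals $\gamma$, then $\tau|_{n_k'}\in\mathcal C_k$ for infinitely many $k$. This bounds the Hausdorff dimension by $(H(\gamma)+2\delta)/(\gamma-\delta)$. If both exponents equal $\gamma$, then $\tau|_{n_k'}\in\mathcal C_k$ for all large $k$. Since $n_{k+1}'/n_k'\to1$, the set $L_\om(\gamma)$ is thus a countable union of sets whose upper box dimension obeys the same bound. Let $\delta\to0$.

Now let $\gamma=\beta_+=\infty$, so that $s_\infty\ge0$. Let $s'>s>s_\infty$ with $s$ rational, and choose $B$ with $(s'-s)B>p(s)+1$. For large $k$,
\[
\sum_{w\in E_A^{n_k'},\ a_\om(w)\ge Bn_k'}e^{-s'a_\om(w)}\le e^{-(s'-s)Bn_k'}Z_{n_k'}^\om(s)\le e^{-n_k'}.
\]
Every $\tau$ with $\overline\chi_\om(\tau)=\infty$ has infinitely many prefixes among these words. Hence the dimension is at most $s'$, and we let $s'\downarrow s_\infty$.
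\end{proof}

\begin{prop}\label{lower}
Let $\beta_-\le\alpha\le\beta\le\beta_+$. Then $L_\om(\alpha,\beta)\cap U_\om$ is non-empty and has Hausdorff dimension at least $l_*:=\min\{l(\alpha),l(\beta)\}$.
\end{prop}
\begin{proof}
For $i\ge1$ put $\gamma_i:=\min\{\alpha,\beta_-+i\}$ if $i$ is even and $\gamma_i:=\min\{\beta,\beta_-+i\}$ if $i$ is odd. Put $\ep_i:=1/(i\gamma_i)$, so that $\ep_i\to0$. By (P4), $\liminf_il(\gamma_i)=l_*$. Let $q_i\ge i/\ep_i$ be an integer which serves as $k_0$ in Proposition \ref{counting} for $(\gamma_i,\ep_i)$, and which is so large that
\[
n_{\lceil(1+\ep_i)k\rceil}\le(1+2\ep_i)n_k\quad\text{for all }k\ge q_i .
\]

We define indices $k_j$ and stages $i_j$, starting from $k_1:=q_1$ and $i_1:=1$. We set
\[
k_{j+1}:=\lceil(1+\ep_{i_j})k_j\rceil,\quad m_j:=n_{k_j},\quad\Delta_j:=m_{j+1}-m_j,\quad\Gamma_j:=\sum_{r<j}\gamma_{i_r}\Delta_r .
\]
We put $i_{j+1}:=i_j+1$ if $k_{j+1}\ge q_{i_j+1}$ and $|\Gamma_{j+1}/m_{j+1}-\gamma_{i_j}|\le\ep_{i_j}$. Otherwise we put $i_{j+1}:=i_j$. Thus $k_j\ge q_{i_j}$ for all $j$.

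If some stage $i$ lasted forever, we would have $\Gamma_j/m_j\to\gamma_i$, which would end it. So every stage ends. During stage $i$ the ratio $\Gamma_j/m_j$ lies between its initial value and $\gamma_i$, and at the end it is within $\ep_i$ of $\gamma_i$. Therefore
\begin{equation}\label{oscillation}
\liminf_{j\to\infty}\Gamma_j/m_j=\alpha,\qquad\limsup_{j\to\infty}\Gamma_j/m_j=\beta .
\end{equation}
We also have $\Delta_j\ge i_j$, $\gamma_{i_j}\Delta_j\le2m_j/i_j$ and $\Gamma_j\ge\beta_-(m_j-m_1)$. Hence
\begin{equation}\label{slow}
j=o(m_j),\quad m_j=O(\Gamma_j),\quad m_{j+1}/m_j\to1,\quad\Gamma_{j+1}/\Gamma_j\to1 .
\end{equation}

Let $\mathcal W_j$ be the set of loops on $[m_j,m_{j+1})$ given by Proposition \ref{counting} for $(\gamma_{i_j},\ep_{i_j})$. Fix a loop $w^0$ on $[0,m_1)$ and put
\[
\mathcal M:=\{w^0w^1w^2\cdots:w^j\in\mathcal W_j\text{ for all }j\ge1\}.
\]
By Lemma \ref{unique}, $\pi_\om(\mathcal M)\subset U_\om$. By \eqref{additive} and \eqref{slow}, uniformly in $\tau\in\mathcal M$ we have
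\begin{equation}\label{cost}
a_\om(\tau|_{m_j})=\Gamma_j+o(m_j)=(1+o(1))\Gamma_j .
\end{equation}
Together with \eqref{oscillation} and $m_{j+1}/m_j\to1$, this gives $\pi_\om(\mathcal M)\subset L_\om(\alpha,\beta)$.

Let $\nu$ be the product of the uniform probability measures on the $\mathcal W_j$, regarded as a measure on $\mathcal M$. We have $\log\#\mathcal W_j\ge(l_*-o(1))\gamma_{i_j}\Delta_j$. So each cylinder of length $m_j$ has measure at most $e^{-(l_*-o(1))\Gamma_j}$.

Given a small $r>0$, choose $j$ with $e^{-\Gamma_{j+1}}<r\le e^{-\Gamma_j}$. By \eqref{slow} and \eqref{cost}, the sets $X_{\tau|_{m_j},\om}$ with $\tau\in\mathcal M$ have diameter at most $r^{1-o(1)}$. They contain disjoint open sets of volume at least $r^{d+o(1)}$. Hence a ball $B(x,r)$ meets at most $r^{-o(1)}$ of them, and
\[
\nu(\pi_\om^{-1}B(x,r))\le r^{l_*-o(1)}
\]
uniformly in $x$. The mass distribution principle gives $\dim_H\pi_\om(\mathcal M)\ge l_*$.
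\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (1) and (2) follow from Propositions \ref{upper} and \ref{lower}. Let $\delta_\Phi:=\inf\{s\ge0:p(s)\le0\}$. For rational $s>\delta_\Phi$ we have $p(s)<0$ by (P1). The covers of $J_\om$ by the sets $X_{w,\om}$ with $|w|=n_k'$ then show that $\dim_HJ_\om\le s$. If $0\le s<\delta_\Phi$, then $p(s)>0$, and (P3) gives a finite $\beta\in[\beta_-,\beta_+]$ with $l(\beta)>s$. By (1),
\[
\delta_\Phi\le\sup_{[\beta_-,\beta_+]}l\le\dim_HJ_\om\le\delta_\Phi .
\]
If $\beta_-<\beta_+$, then (P4) gives $\sup_{\alpha<\beta}\min\{l(\alpha),l(\beta)\}=\sup l$. Hence $\dim_HL_\om'=\delta_\Phi$ by (1).
\end{proof}

\section{Regularity of the pressure and of the spectrum}\label{sec regularity}

\begin{prop}\label{convex}
If $\beta_-<\beta_+$, then $p$ is strictly convex on $(s_\infty,\infty)$.
\end{prop}
\begin{proof}
Let $t>0$ and $s-t>s_\infty$. Put $B:=2+2C(|s+t|+|s-t|+2|s|)$. For a finite set $\mathcal U$ of loops of equal length we write $z_\om(r):=\sum_{u\in\mathcal U}e^{-ra_\om(u)}$.

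\emph{Step 1.} We first find $\mathcal U$ and a set $\Omega_1$ of positive measure such that
\begin{equation}\label{gain}
z_\om(s+t)z_\om(s-t)\ge e^Bz_\om(s)^2\quad(\om\in\Omega_1).
\end{equation}
Since $\beta_-<\beta_+$, we have $\#E\ge2$, and the loops $\bar u$ show that $Y_1^\om(0)\ge2$. By (P3) and \eqref{p integral}, $\sup H=p(0)>0$. By concavity, $H>0$ on $(\beta_-,\beta_+)$. Hence we can choose $\gamma<\gamma'$ in this interval, $h\in(0,H(\gamma))$ and $h'\in(0,H(\gamma'))$ with $h-s\gamma=h'-s\gamma'=:y$.

Let $\ep>0$ be small. For a.e.\ $\om$ and large $k$, Proposition \ref{counting} provides two families of loops on $[n_k,n_{2k})$. With $n:=n_{2k}-n_k$, they have $\lceil e^{hn}\rceil$ and $\lceil e^{h'n}\rceil$ elements, and their costs are within $\ep n$ of $\gamma n$ and $\gamma'n$, respectively. For their union $\mathcal U$ and $z:=z_{\theta^{n_k}\om}$ we have
\[
z(s)\le4e^{(y+|s|\ep)n},\quad z(s+t)\ge e^{(y-t\gamma-|s+t|\ep)n},\quad z(s-t)\ge e^{(y+t\gamma'-|s-t|\ep)n}.
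\]
Thus the inequality in \eqref{gain} holds at $\theta^{n_k}\om$ if $\ep$ is small and $k$ is large. There are only countably many sets $\mathcal U$, so one of them satisfies this inequality on a set of positive measure.

\emph{Step 2.} Let $q$ be the length of the loops in $\mathcal U$. By (P5), after shrinking $\Omega_1$ there is $M_1$ with the following property. For $\om\in\Omega_1$ we have $Z_{q+2N+1}^{\theta^{-N}\om}(s)\le M_1$, and $a_{\theta^{-N}\om}(\lambda ue_*\lambda')\le M_1$ for all admissible words of this form with $u\in\mathcal U$ and $\lambda,\lambda'\in\Lambda$.

Fix a typical $\om$ and a large $n$. By the ergodic theorem, we can choose at least $c_1n$ times $m\in[N+1,n-q-N-2]$ such that $\theta^m\om\in\Omega_1$ and the intervals $[m,m+q]$ are disjoint. Here $c_1>0$ does not depend on $n$. We say that $w\in E_A^n$ is \emph{active} at a chosen time $m$ if $w_m\cdots w_{m+q-1}\in\mathcal U$ and $w_{m+q}=e_*$. Let $j(w)$ be the number of chosen times at which $w$ is active, and let $\nu(w):=e^{-sa_\om(w)}/Z_n^\om(s)$.

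Any word can be made active at $m$ by replacing its letters on $[m-N,m+q+N+1)$ with a word $\lambda ue_*\lambda'$. Summing over the replaced letters and using \eqref{additive}, we obtain
\[
\nu\{w:w\text{ is active at }m\}\ge c_2:=M_1^{-1}e^{-|s|(4C+M_1)}.
\]
Hence $\int j\,d\nu\ge c_1c_2n$.

\emph{Step 3.} Call two words equivalent if they are active at the same times and differ only in the blocks from $\mathcal U$ at these times. A class $Q$ with $j$ active times is in bijection with $\mathcal U^j$. On $Q$, the cost is a constant plus the costs of the $j$ blocks, up to an error in $[0,2jC]$. By \eqref{gain} and the choice of $B$, the sums $Z_Q(r):=\sum_{w\in Q}e^{-ra_\om(w)}$ satisfy
\[
Z_Q(s+t)Z_Q(s-t)\ge e^{2j}Z_Q(s)^2 .
\]
By the Cauchy--Schwarz and Jensen inequalities,
\[
\sqrt{Z_n^\om(s+t)Z_n^\om(s-t)}\ge\sum_Qe^{j(Q)}Z_Q(s)=Z_n^\om(s)\int e^j\,d\nu\ge Z_n^\om(s)e^{c_1c_2n}.
\]
Taking $n=n_k'$ and using \eqref{p limit}, we get $p(s+t)+p(s-t)\ge2p(s)+2c_1c_2$.
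\end{proof}

\begin{prop}\label{differentiable}
The function $p$ is differentiable on $(s_\infty,\infty)$.
\end{prop}
\begin{proof}
Fix $s$ and $t_0>0$ with $s-t_0>s_\infty$. By \eqref{p limit}, $p$ does not depend on the choice of $G$. By (P5), we may therefore shrink $G$ so that $Z_{N_*}^\om(s-t_0)$ and $Z_N^{\theta^{-N}\om}(s-t_0)$ are bounded on $G$.

Let $|r-s|\le t_0$. Removing the first $N_*$ and the last $N$ letters of a word and using \eqref{closing}, we see that $Z_{R_k(\om)}^\om(r)/Y_k^\om(r)$ is bounded uniformly in $k$, $r$ and $\om\in G$. Since $Z_n^\om(r)$ is submultiplicative up to the factor $e^{C|r|}$, there is $D>0$ such that
\begin{equation}\label{almost}
\big|\log Y_{j+k}^\om(r)-\log Y_j^\om(r)-\log Y_k^{\hth^j\om}(r)\big|\le D .
\end{equation}
Below, probabilities and expectations refer to the normalized restriction of $\PP$ to $G$. Put $\bar p:=p/\PP(G)$. By \eqref{almost} and Kingman's theorem, $|\EE\log Y_k(r)-k\bar p(r)|\le D$ and $\frac1k\log Y_k(r)\to\bar p(r)$ in $L^1$.

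Let $\gamma_1:=-\bar p_+'(s)\le\gamma_2:=-\bar p_-'(s)$. On $\Lp_{R_k(\om)}$ consider the probability measure $\nu_k^\om(w):=e^{-sa_\om(w)}/Y_k^\om(s)$ and the function $\xi(w):=a_\om(w)/k$. We claim that there is $c>0$ such that, for every $\ep>0$, $i\in\{1,2\}$ and all large $k$,
\begin{equation}\label{phases}
\nu_k^\om\{|\xi-\gamma_i|\le\ep\}\ge c\quad\text{with probability at least }2/3 .
\end{equation}

We treat $i=2$. The case $i=1$ is the same with $\gamma_1-\xi$ in place of $\xi-\gamma_2$. For $0<u\le kt_0$ put
\[
\psi_k(u):=\log\int e^{u(\xi-\gamma_2)}\,d\nu_k^\om=\log Y_k^\om(s-u/k)-\log Y_k^\om(s)-u\gamma_2 .
\]
By the convexity of $\bar p$, we have $\EE\psi_k(u)\ge-2D$. For $0<t\le t_0$ and $k\ge u/t$, Jensen's inequality gives $\psi_k(u)\le\frac u{kt}\psi_k(kt)$. The right side converges in $L^1$ to $\frac ut(\bar p(s-t)-\bar p(s)-t\gamma_2)$, and this tends to $0$ with $t$. Hence $\EE\max\{\psi_k(u),0\}\to0$ for each fixed $u$.

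By Markov's inequality, for each fixed $u$ and large $k$ we have $\psi_k(u)\ge-10D$ and $\psi_k(2u)\le1$ with probability at least $2/3$. On this event, split the integral defining $\psi_k(u)$ according as $\xi-\gamma_2$ is less than $-\ep$, greater than $\ep$, or in $[-\ep,\ep]$. Applying the Cauchy--Schwarz inequality to the last part, we get
\[
e^{-10D}\le e^{-u\ep}+e^{1-u\ep}+\big(e\,\nu_k^\om\{|\xi-\gamma_2|\le\ep\}\big)^{1/2}.
\]
Choosing $u$ large gives \eqref{phases} with $c=e^{-20D-1}/4$.

Suppose that $\gamma_1<\gamma_2$. Fix $q\in\NN$, let $\ep:=(\gamma_2-\gamma_1)/(5q)$, and let $k$ be large. For each $1\le j<q$, with probability at least $1/3$ we have both
\[
\nu_{jk}^\om\{|\xi-\gamma_1|\le\ep\}\ge c\quad\text{and}\quad\nu_{(q-j)k}^{\hth^{jk}\om}\{|\xi-\gamma_2|\le\ep\}\ge c .
\]
In that case, concatenating loops and using \eqref{additive} and \eqref{almost}, we obtain
\[
\nu_{qk}^\om\Big\{\Big|\xi-\frac{j\gamma_1+(q-j)\gamma_2}q\Big|\le2\ep\Big\}\ge c^2e^{-D-C|s|}.
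\]
These $q-1$ sets are disjoint. Taking expectations gives $1\ge(q-1)c^2e^{-D-C|s|}/3$, which is false for large $q$. Hence $\gamma_1=\gamma_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regularity}]
A differentiable convex function is $C^1$. So the assertions on $p$ are Propositions \ref{convex} and \ref{differentiable}. The continuity of $l$ is (P4). By (P3), $s$ is a supergradient of $H$ at $\beta$ if and only if $p(s)=H(\beta)-s\beta$. If $H$ had two supergradients at a point, then $p$ would be finite and affine between them, contrary to strict convexity. Hence $H$ and $l$ are $C^1$ on $(\beta_-,\beta_+)$.

For $\beta=-p'(s)$ the infimum defining $H(\beta)$ is attained at $s$. Suppose that $s_\infty$ and $\beta_c$ are finite. By lower semicontinuity, $p(s_\infty)=\lim_{s\downarrow s_\infty}p(s)<\infty$. For $\beta\ge\beta_c$ the function $p(s)+s\beta$ increases on $[s_\infty,\infty)$, so the infimum is attained at $s_\infty$.
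\end{proof}

\section{Examples}\label{sec examples}
The two examples below prove Theorem \ref{sharp}. In both, $\theta$ is the shift on $\Omega=\NN^{\mathbb Z}$, and $\PP$ is the Bernoulli measure with $\PP(\om_0=k)=2^{-k}$ for $k\ge1$. There is one vertex, $X=[0,1]$, $E=\NN$, and all entries of $A$ are $1$. The maps $\phi_{e,\om}$ are increasing similarities which depend only on $\om_0$. Their images are disjoint and lie in $[1/8,7/8]$, so boundary separation holds.

\begin{example}
Let $Q_k:=2^{3^{k^2}}$. When $\om_0=k$, write $Q=Q_k$ and take the ratios
\[
r_e:=Q^{-2}\quad(e\le Q),\qquad r_e:=Q^{-2}2^{Q-e}\quad(e>Q).
\]
Since $\sum_k2^{-k}\log Q_k=\infty$, we have $\beta_-=\infty$, and so $L_\om(\infty)=J_\om$ almost surely. For $s>0$ we have $\sum_er_e^s\le C_sQ^{1-2s}$, where $C_s:=1+(2^s-1)^{-1}$.

In the first system, we place all the images inside the interval of length $2/Q$ centred at $1/2$. Let $n(k)$ be the first $n\ge0$ with $\om_n\ge k$. By the Borel--Cantelli lemma, almost surely $n(k)\le4^k$ for all large $k$. The set $J_\om$ is covered by the images of one interval of length at most $2/Q_k$ under the maps $\phi_{w,\om}$ with $|w|=n(k)$. For every $s>0$, the sum of the $s$-th powers of their lengths is at most
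\[
(2/Q_k)^s(C_sQ_{k-1})^{4^k},
\]
which tends to $0$ because $3^{2k-1}/4^k\to\infty$. Thus $\dim_HJ_\om=0$.

In the second system, we give the $e$-th image the left endpoint $1/4+(e-1)/(2Q)$ for $e\le Q$, and we place the other images in $[3/4,7/8]$. Put $P_n:=Q_{\om_0}\cdots Q_{\om_{n-1}}$. Almost surely $\frac1n\log P_n\to\infty$. Hence $Z_n^\om(s)\le C_s^nP_n^{1-2s}\to0$ for $s>1/2$, and $\dim_HJ_\om\le1/2$.

Now use only the first $Q_{\om_n}$ edges at time $n$, and let $\nu$ give mass $P_n^{-1}$ to each of the resulting intervals of level $n$, which have length $P_n^{-2}$. An interval $I$ with $P_{n+1}^{-2}\le|I|<P_n^{-2}$ meets at most two intervals of level $n$. In each of them it meets at most $1+4Q_{\om_n}P_n^2|I|$ intervals of level $n+1$. Therefore
\[
\nu(I)\le2P_{n+1}^{-1}+8P_n|I|\le10|I|^{1/2},
\]
and $\dim_HJ_\om=1/2$.
\end{example}

\begin{example}
Let $(s_k)$ be a dense sequence in $(0,1)$ and let $b_k:=2^k/k^2$. Choose pairwise disjoint sets $E_k\subset\NN\setminus\{1\}$ with $\#E_k=\lceil\exp(s_kb_k)\rceil$. When $\om_0=k$, take the ratios
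\[
r_e:=\exp(-b_k)/8\quad(e\in E_k),\qquad r_e:=8^{-e}\quad(e\notin E_k).
\]
Their sum is at most $1/4+1/7$, so the images can be placed as required. Each edge has at most two different ratios, and hence the system is normal.

Let $z_k(s):=\sum_er_e^s$ for $\om_0=k$. For $s>0$ we have $8^{-s}\le z_k(s)\le(8^s-1)^{-1}+2\exp(b_k)$. Since $\sum_k2^{-k}b_k<\infty$, the pressure
\[
p(s)=\sum_k2^{-k}\log z_k(s)
\]
is finite for $s>0$. Also $p(0)=\infty$. Thus $s_\infty=0$ and the system is cofinitely regular.

The number $(\log z_k)''(s_k)$ is the variance of $\log r_e$ under the probability vector $(r_e^{s_k}/z_k(s_k))_e$. The edge $1$ and the set $E_k$ each have probability at least $1/(8z_k(s_k))$, and their values of $\log r_e$ differ by $b_k$. Hence
\[
2^{-k}(\log z_k)''(s_k)\ge\frac{2^k}{64k^4z_k(s_k)^2},\qquad\text{where }z_k(s_k)\le2+(8^{s_k}-1)^{-1}.
\]
This lower bound tends to infinity along the $k$ for which $s_k$ lies in a given compact subinterval of $(0,1)$. Since $p-2^{-k}\log z_k$ is convex for each $k$, the function $p$ is not $C^2$ on any open subinterval of $(0,1)$.

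Let $\beta_1:=-p'(1)$. By Theorem \ref{regularity} and $\lim_{s\downarrow0}p(s)=\infty$, the map $-p'$ is a homeomorphism from $(0,1)$ onto $(\beta_1,\infty)$, with inverse $H'$. If $l$ were $C^2$ on an open subinterval of $(\beta_1,\infty)$, then $H''$ would be continuous and non-zero on a smaller interval. By the inverse function theorem, $p$ would be $C^2$ on an open subinterval of $(0,1)$. This is a contradiction.
\end{example}

\begin{thebibliography}{99}
\bibitem{A1} Y. Arima, Multifractal analysis of the Lyapunov exponent for random graph directed Markov systems, arXiv:2507.18041.
\bibitem{A2} Y. Arima, Bowen's formula and the difference between random iterated function systems and random recursive constructions, arXiv:2509.02070.
\bibitem{BZ} R. R. Bahadur and S. L. Zabell, Large deviations of the sample mean in general vector spaces, \emph{Ann. Probab.} 7 (1979), 587--621.
\bibitem{BS} L. Barreira and J. Schmeling, Sets of ``non-typical'' points have full topological entropy and full Hausdorff dimension, \emph{Israel J. Math.} 116 (2000), 29--70.
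\bibitem{DKS} M. Denker, Y. Kifer and M. Stadlbauer, Thermodynamic formalism for random countable Markov shifts, \emph{Discrete Contin. Dyn. Syst.} 22 (2008), 131--164.
\bibitem{FJLR} A.-H. Fan, T. Jordan, L. Liao and M. Rams, Multifractal analysis for expanding interval maps with infinitely many branches, \emph{Trans. Amer. Math. Soc.} 367 (2015), 1847--1870.
\bibitem{FS} D.-J. Feng and L. Shu, Multifractal analysis for disintegrations of Gibbs measures and conditional Birkhoff averages, \emph{Ergodic Theory Dynam. Systems} 29 (2009), 885--918.
\bibitem{FWW} D.-J. Feng, Z.-Y. Wen and J. Wu, Some dimensional results for homogeneous Moran sets, \emph{Sci. China Ser. A} 40 (1997), 475--482.
\bibitem{H} Y. Heurteaux, Estimations de la dimension inf\'erieure et de la dimension sup\'erieure des mesures, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 34 (1998), 309--338.
\bibitem{JK} J. Jaerisch and M. Kesseb\"ohmer, Regularity of multifractal spectra of conformal iterated function systems, \emph{Trans. Amer. Math. Soc.} 363 (2011), 313--330.
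\bibitem{KS} M. Kesseb\"ohmer and B. O. Stratmann, A multifractal analysis for Stern--Brocot intervals, continued fractions and Diophantine growth rates, \emph{J. Reine Angew. Math.} 605 (2007), 133--163.
\bibitem{K} J. F. C. Kingman, Subadditive ergodic theory, \emph{Ann. Probab.} 1 (1973), 883--909.
\bibitem{MU} R. D. Mauldin and M. Urba\'nski, \emph{Graph Directed Markov Systems}, Cambridge Tracts in Math. 148, Cambridge University Press, 2003.
\bibitem{MSU} V. Mayer, B. Skorulski and M. Urba\'nski, \emph{Distance Expanding Random Mappings, Thermodynamical Formalism, Gibbs Measures and Fractal Geometry}, Lecture Notes in Math. 2036, Springer, 2011.
\bibitem{PW} M. Pollicott and H. Weiss, Multifractal analysis of Lyapunov exponent for continued fraction and Manneville--Pomeau transformations and applications to Diophantine approximation, \emph{Comm. Math. Phys.} 207 (1999), 145--171.
\bibitem{RGU} L. Rempe-Gillen and M. Urba\'nski, Non-autonomous conformal iterated function systems and Moran-set constructions, \emph{Trans. Amer. Math. Soc.} 368 (2016), 1979--2017.
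\bibitem{R} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
\bibitem{RU} M. Roy and M. Urba\'nski, Random graph directed Markov systems, \emph{Discrete Contin. Dyn. Syst.} 30 (2011), 261--298.
\bibitem{S} A. Schief, Separation properties for self-similar sets, \emph{Proc. Amer. Math. Soc.} 122 (1994), 111--115.
\bibitem{W} H. Weiss, The Lyapunov spectrum for conformal expanding maps and Axiom-A surface diffeomorphisms, \emph{J. Statist. Phys.} 95 (1999), 615--632.
\bibitem{Y} Z. Yuan, Multifractal analysis of random weak Gibbs measures, \emph{Discrete Contin. Dyn. Syst.} 37 (2017), 5367--5405.
\end{thebibliography}

\end{document}
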